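\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title{The Price of Tolerance in Tverberg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sober\'on and Strausz proved that any $(t+1)(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls still intersect after any $t$ points are deleted, and they conjectured that this number is optimal. Mulzer and Stein improved it on the line, and in the plane for $t\ge2$, and asked about higher dimensions. Later improvements require $t$ to be large. We prove that $r\big((t+1)d+1\big)-1$ points always suffice. The conjecture therefore fails in every dimension and for every tolerance $t\ge 1$ once $r\ge 2d+1$. On the line our bound is exact. We also show that a single deletion has a substantial price: for large $r$, tolerance one requires more than $1.08\,(d+1)r$ points, a constant factor above Tverberg's bound.
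\end{abstract}

\section{Introduction}

Tverberg's theorem splits a large enough point set into parts whose convex hulls share a point. Such a partition can be fragile, since the loss of one point may separate the hulls. For example, any $298$ points in the plane can be split into $100$ parts with intersecting hulls. To guarantee that the hulls still intersect after any one point is removed, the best previous bound asks for $595$ points. This is only one fewer than it takes to build two separate partitions and keep the second as a spare. We show that $499$ points are enough, and that a saving of this kind is available in every dimension.

Write $N(d,t,r)$ for the number of points in $\R^d$ needed to guarantee a partition into $r$ parts that survives any $t$ deletions. We obtain three results: a Tverberg-type theorem in which the common point is replaced by a convex set, an upper bound on $N(d,t,r)$, and a lower bound on $N(d,1,r)$.

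Section \ref{sec:framework} introduces the objects we work with. Given a convex set $K$, a \emph{block} is a set of points whose hull meets $K$, and a \emph{cover} is a set of points whose hull contains $K$. A cover is more useful than an ordinary block, and in general it takes more points to build one.

Section \ref{sec:properties} shows that covers become cheap if we are free to move and rescale $K$. When $K$ is as small as possible subject to having $k$ disjoint blocks, every point beyond the first $kd$ turns one more block into a cover (Proposition \ref{prop:covers}). When $K$ is a segment, $(t+1)r$ blocks that include $r-1$ covers can be assembled into a partition that survives $t$ deletions (Proposition \ref{prop:assembly}).

Section \ref{sec:main} combines these facts into our main result,
\[
N(d,t,r)\le r\big((t+1)d+1\big)-1
\]
(Theorem \ref{thm:upper}). It follows that there is no pair $d,t\ge1$ for which the bound of \citet{SS12} is optimal for all $r$ (Corollary \ref{cor:nottight}). Section \ref{sec:lower} proves that $N(d,1,r)>1.08\,(d+1)r$ for large $r$ (Theorem \ref{thm:lower}).

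We do not determine $N(d,t,r)$ exactly for $d\ge2$. Our results also leave open Larman's conjecture, which is the case $r=2$ and $t=1$.

\subsection{Background}\label{sec:background}

\subsubsection{The Sober\'on--Strausz Bound}

\citet{Tve66} proved that any $(d+1)(r-1)+1$ points in $\R^d$ have a partition into $r$ parts whose convex hulls intersect. Tolerance entered through a question of McMullen on projective images of point sets, which led \citet{Lar72} to prove $N(d,1,2)\le 2d+3$. \citet{GC07} extended this to all $t$. \citet{MO11} conjectured, and \citet{SS12} proved, that
\begin{equation}\label{eq:SS}
N(d,t,r)\le (t+1)(d+1)(r-1)+1 .
\end{equation}

\subsubsection{Is the Bound Optimal?}

Sober\'on and Strausz conjectured that equality holds in \eqref{eq:SS}. It does for $t=0$, and for $r=2$, $t=1$ and $d\le4$ \citep{Lar72,FLS01}.

\citet{MS14} gave the first counterexamples. They proved $N(1,t,r)=r(t+2)-1$ and $N(d,t,r)\le 2^{d-1}\big(r(t+2)-1\big)$. The second bound improves \eqref{eq:SS} in the plane when $t\ge2$ and $r\ge7$. It gives no improvement in the plane for $t=1$, and none for $d\ge3$. They asked whether \eqref{eq:SS} is tight for $d>2$, and expected that it is not.

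Their expectation has been confirmed for large tolerance. For fixed $d$ and $r$, \citet{GRR17} showed that $N(d,t,r)=rt+o(t)$. \citet{Sob18} sharpened the error term using random partitions, and \citet{LS26} determined its order to be $t^{1/2-1/(2d)}$ for $d\ge2$. These bounds do not reach small $t$. In particular, we know of no earlier improvement on \eqref{eq:SS} for $t=1$ in any dimension $d\ge2$.

\subsection{Related Literature}

\citet[Section 4.4]{BS18} survey the problem. Among lower bounds, \citet{RA01} showed that $N(d,1,2)\ge 5d/3$, \citet{Sob15} showed that $N(d,t,r)\ge r(\lfloor d/2\rfloor+t+1)$, and \citet{BH20} obtained sharper bounds in the plane. \citet{RP26} studies the tolerance of alternating partitions of order-type homogeneous sets. Theorem \ref{thm:lower} is a counterpart, for many parts, of the bound of Ram\'irez Alfons\'in.

Our proofs borrow from three lines of work. First, \citet{TV93} proved Tverberg's theorem by shrinking a ball that meets all the hulls, and \citet{Rou01} proved it by minimizing a sum of squared distances. Lemma \ref{lem:allused} is Roudneff's descent step with a convex set in place of a point. What we add is to ask for more sets than can share a point, and to count how many hulls must then contain the convex set.

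Second, the alternating pattern in Proposition \ref{prop:assembly} is the one that \citet{MS14} use on the line. The device of letting a group of points stand for a single point in lower dimension appears there and in \citet{MW13}.

Third, the proof of Theorem \ref{thm:lower} uses coordinates of widely different sizes, as in \citet{BLN17}, and keeps track only of their orders of magnitude, as in tropical convexity \citep{DS04}.

\section{Framework}\label{sec:framework}

\subsection{Setup}

Throughout, $d\ge1$, $t\ge1$ and $r\ge2$ are integers. A \emph{configuration} $X$ is a finite family of labelled points in $\R^d$. Different labels may share a location.

\begin{defn}
A partition $X_0,\dots,X_{r-1}$ of $X$ has \emph{tolerance} $t$ if
\[
\bigcap_{i=0}^{r-1}\conv(X_i\setminus Y)\neq\emptyset
\qquad\text{for every } Y\subseteq X \text{ with } |Y|\le t .
\]
We let $N(d,t,r)$ be the least $n$ such that every configuration of $n$ points in $\R^d$ has a partition into $r$ parts with tolerance $t$.
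\end{defn}

Adding a point to a part cannot lower the tolerance, so every larger configuration has such a partition too.\footnote{The tolerance of a fixed partition is preserved under limits of configurations. Hence $N(d,t,r)$ is unchanged if the points are required to be distinct or in general position.} The next two examples are the natural ways to build tolerant partitions.

\begin{example}[Spare copies]\label{ex:spare}
Split $X$ into $t+1$ groups, apply Tverberg's theorem to each, and merge corresponding parts. Any $t$ deletions leave one group intact. For large $r$ this uses about $(t+1)(d+1)$ points per part, as does \eqref{eq:SS}.
\end{example}

\begin{example}[Reduction to a line]\label{ex:line}
Project $X$ to $\R^{d-1}$ and apply Tverberg's theorem there. This gives disjoint sets, with about $d$ points each, whose hulls meet one line. Treat each set as a point of that line and apply the one-dimensional result of \citet{MS14}. This uses about $(t+2)d$ points per part, which improves on Example \ref{ex:spare} only if $t\ge d$.
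\end{example}

A third example shows that each deletion costs at least one point per part.

\begin{example}[Clusters]\label{ex:clusters}
Place $(t+1)r-1$ points at one vertex $v$ of a simplex, and $r-1$ points at each of the other $d$ vertices. Each of those $d$ vertices is missing from some part, so the hulls can only meet at $v$. Some part has at most $t$ points at $v$, and deleting them separates the hulls. Thus
\[
N(d,t,r)\ge (d+1)(r-1)+1+tr .
\]
\end{example}

\subsection{Blocks and Covers}

\begin{defn}
Let $K\subseteq\R^d$ be nonempty, compact and convex. A subset $A\subseteq X$ is a \emph{block} for $K$ if $\conv A$ meets $K$. It is a \emph{cover} of $K$ if $\conv A$ contains $K$.
\end{defn}

Every cover is a block. If $K$ is a single point the two notions coincide, and disjoint blocks are the parts of a Tverberg partition.

\subsection{Discussion}

In Example \ref{ex:line}, a typical part consists of $t+2$ blocks for a segment $K$. Its first and last blocks serve to stretch its hull along $K$, and together they use $2d$ points. One cover can replace both. If that cover is a simplex, it uses only $d+1$ points, and the cost per part falls to $(t+1)d+1$.

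The difficulty is that the covers must contain a segment long enough to meet all the other blocks. We resolve it by not deciding in advance which blocks will be the covers.

\section{Properties of Blocks and Covers}\label{sec:properties}

Section \ref{sec:covers} produces covers, and Section \ref{sec:assembly} turns them into tolerant partitions. Proofs are deferred to the Appendix.

\subsection{Existence of Covers}\label{sec:covers}

Let $S\subseteq\R^d$ be a compact convex set containing the origin. A \emph{copy} of $S$ is a set $x+\lambda S$ with $x\in\R^d$ and $\lambda\ge0$.

\begin{prop}\label{prop:covers}
Let $X$ be a configuration of $n$ points in $\R^d$, and suppose that some copy of $S$ has $k$ pairwise disjoint blocks. Then some copy of $S$ has $k$ pairwise disjoint blocks of which at least $\min\{k,\,n-kd\}$ are covers.
\end{prop}

To see why, shrink the copy as far as possible. If it shrinks to a point, every block is a cover. Otherwise all $n$ points are in use, because a spare point would allow further progress. A simplex that meets a convex set either contains it or meets it with a facet, and in the second case the opposite vertex is spare. So each block has at most $d$ points unless it is a cover, and then it has $d+1$.

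\subsection{Assembling a Tolerant Partition}\label{sec:assembly}

\begin{prop}\label{prop:assembly}
Let $K$ be a segment or a point. Suppose that $X$ contains $(t+1)r$ pairwise disjoint blocks for $K$, at least $r-1$ of which are covers. Then $X$ has a partition into $r$ parts with tolerance $t$.
\end{prop}

The case $t=1$ shows the idea. Set aside $r-1$ covers and order the other $r+1$ blocks along $K$. The first and last blocks form one part, and each remaining block is paired with a cover. If a deletion damages a cover, the hulls still meet where its partner meets $K$. If it damages any other block, they still meet at the first or the last block.

\section{Tolerance in Every Dimension}\label{sec:main}

Applying Proposition \ref{prop:covers} to a segment, and then Proposition \ref{prop:assembly}, gives our main result.

\begin{thm}\label{thm:upper}
For all $d\ge1$, $t\ge1$ and $r\ge2$,
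\[
N(d,t,r)\le r\big((t+1)d+1\big)-1 .
\]
\end{thm}

For $d=1$ the bound is $r(t+2)-1$, the exact value found by \citet{MS14}. Theorem \ref{thm:upper} thus extends their formula to all dimensions, with growth that is linear in $d$ rather than exponential.

Subtracting our bound from \eqref{eq:SS} leaves $t(r-d-1)-(d-1)$. This answers the question of Mulzer and Stein for every dimension and every tolerance.

\begin{cor}\label{cor:nottight}
For all $d\ge1$ and $t\ge1$, inequality \eqref{eq:SS} is strict whenever $r>d+1+(d-1)/t$. In particular, it is strict for every $r\ge2d+1$.
\end{cor}

As $r$ grows, the saving approaches $t$ points per part.

\begin{example}[The plane]
For $d=2$ and $t=1$, inequality \eqref{eq:SS} gives $6r-5$ and the bound of Mulzer and Stein gives $6r-2$. Example \ref{ex:clusters} and Theorem \ref{thm:upper} give
\[
4r-2\le N(2,1,r)\le 5r-1 .
\]
\end{example}

\section{Extension: The Cost of One Deletion}\label{sec:lower}

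Without tolerance, each part needs about $d+1$ points. With tolerance one, Example \ref{ex:clusters} shows that it needs about $d+2$, and Theorem \ref{thm:upper} shows that $2d+1$ suffice. The two numbers agree on the line. One might hope that $d+2$ is always the truth, since $(d+2)r-1$ also equals Larman's bound when $r=2$. The next result rules this out.

\begin{thm}\label{thm:lower}
For all $d\ge1$ and $r\ge1000(d+1)^2$,
\[
N(d,1,r)>1.08\,(d+1)\,r .
\]
\end{thm}

The right side exceeds $(d+2)r$ for $d\ge12$. We have not tried to optimize the constants. Together, Theorems \ref{thm:upper} and \ref{thm:lower} show that for large $r$ the number of additional points per part needed to survive one deletion is of order $d$.

The configuration has a cluster near each vertex of a simplex, with points displaced along the edges by very different amounts. If the clusters have only slightly more than $r$ points, most parts have a single point in a typical cluster. When that point is deleted, its part must reach the other hulls through some displaced point that extends unusually far toward the lost vertex. The proof shows that there are too few such points.

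\section{Conclusion and Open Questions}

The Sober\'on--Strausz bound can be improved in every dimension and for every tolerance once there are enough parts. The first remaining question is how far. For tolerance one and large $r$, the number of points needed per part lies between $1.08(d+1)$ and $2d+1$, and in the plane it lies between $4$ and $5$. Proposition \ref{prop:covers} applies to convex sets of any dimension, for which blocks can have fewer than $d$ points. We do not know how to force many small blocks and many covers at the same time.

The second question concerns few parts. For $t=1$ our method improves on \eqref{eq:SS} only when $r\ge2d+1$. We do not know whether the bound is optimal for $3\le r\le 2d$, and Larman's conjecture that $N(d,1,2)=2d+3$ remains open for $d\ge5$.

\newpage
\appendix
\section*{Appendix}

\section{Proofs of Results in Section \ref{sec:properties}}

\subsection{Proof of Proposition \ref{prop:covers}}

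Let $\mathcal A$ be the finite set of $k$-tuples $A=(A_1,\dots,A_k)$ of pairwise disjoint nonempty subsets of $X$. For $A\in\mathcal A$, $x\in\R^d$ and $\lambda\ge0$, put
\[
F(A,x,\lambda)=\sum_{i=1}^k\dist(\conv A_i,\;x+\lambda S)^2,
\qquad
\Phi(\lambda)=\min_{A,\,x}F(A,x,\lambda).
\]
The function $F$ is continuous in $(x,\lambda)$. It tends to infinity as $\|x\|\to\infty$, uniformly for bounded $\lambda$. Hence the minimum is attained and $\Phi$ is continuous.

We have $\Phi(\lambda)=0$ exactly when some set $x+\lambda S$ has $k$ disjoint blocks. By assumption $\Phi$ has a zero, so it has a least zero $\lambda^*$. If $\lambda^*=0$, then a single point has $k$ disjoint blocks. All of them are covers, and we are done. Assume from now on that $\lambda^*>0$.

For $0\le\lambda<\lambda^*$, call $(A,x)$ \emph{optimal at $\lambda$} if it minimizes $F(\cdot,\cdot,\lambda)$ and, among all minimizers, has the least value of $\sum_i|A_i|$. We use two facts about optimal pairs, both proved below.

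\begin{lem}\label{lem:allused}
If $(A,x)$ is optimal at $\lambda<\lambda^*$, then $A_1\cup\dots\cup A_k=X$.
\end{lem}

\begin{lem}\label{lem:sizes}
If $(A,x)$ is optimal at $\lambda<\lambda^*$, then $|A_i|\le d+1$ for every $i$. If $|A_i|=d+1$, then $x+\lambda S\subseteq\conv A_i$.
\end{lem}

Choose $\lambda_\nu<\lambda^*$ with $\lambda_\nu\to\lambda^*$, and an optimal pair $(A^\nu,x_\nu)$ at each $\lambda_\nu$. Since $\Phi(\lambda_\nu)\to0$, the points $x_\nu$ are bounded. After passing to a subsequence, $A^\nu=A$ is constant and $x_\nu\to x$.

By continuity $F(A,x,\lambda^*)=0$, so every $A_i$ is a block for $K=x+\lambda^*S$. Let $c$ be the number of indices with $|A_i|=d+1$. Lemmas \ref{lem:allused} and \ref{lem:sizes} give
\[
n=\sum_{i=1}^k|A_i|\le kd+c .
\]
For each of these $c$ indices, the closed set $\conv A_i$ contains $x_\nu+\lambda_\nu S$ for all $\nu$, and hence contains $K$. So at least $n-kd$ of the blocks are covers. \qed

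\subsubsection{Proof of Lemma \ref{lem:allused}}

Write $K=x+\lambda S$. For each $i$, choose a closest pair $a_i\in\conv A_i$ and $s_i\in K$, and put $v_i=s_i-a_i$. Then $\sum_i\|v_i\|^2=\Phi(\lambda)>0$.

Let $\bar v$ be the average of the $v_i$. The translate $K-\bar v$ contains the points $s_i-\bar v$, so
\[
F(A,x-\bar v,\lambda)\le\sum_i\|v_i-\bar v\|^2=\Phi(\lambda)-k\|\bar v\|^2 .
\]
Minimality gives $\sum_i v_i=0$.

Next, $s_i$ is the point of the convex set $K$ nearest to $a_i$. Also $x\in K$, because $0\in S$. Hence $\langle v_i,\,x-s_i\rangle\ge0$ for every $i$.

Suppose that some $p\in X$ belongs to no $A_i$. Then
\begin{align*}
\sum_i\langle v_i,\,p-a_i\rangle
&=\sum_i\langle v_i,\,x-a_i\rangle &&\text{since } \textstyle\sum_i v_i=0\\
&=\sum_i\langle v_i,\,x-s_i\rangle+\sum_i\|v_i\|^2\\
&>0 .
\end{align*}
So $\langle v_i,\,p-a_i\rangle>0$ for some $i$. For small $\varepsilon>0$, the point $a_i+\varepsilon(p-a_i)$ lies in $\conv(A_i\cup\{p\})$ and is strictly closer to $s_i$ than $a_i$ is. Adding $p$ to $A_i$ therefore lowers $F$, a contradiction. \qed

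\subsubsection{Proof of Lemma \ref{lem:sizes}}

Keep the notation of the previous proof. Since $\sum_i|A_i|$ is least, every nonempty proper subset $B$ of $A_i$ satisfies
\begin{equation}\label{eq:proper}
\dist(\conv B,K)>\dist(\conv A_i,K).
\end{equation}
In particular, $a_i$ lies in the hull of no proper subset of $A_i$. By Carath\'eodory's theorem, $A_i$ is affinely independent and $a_i$ lies in the relative interior of its hull. Thus $|A_i|\le d+1$.

Suppose $|A_i|=d+1$. Then $a_i$ is an interior point of the simplex $\conv A_i$. If $a_i\ne s_i$, we could move $a_i$ toward $s_i$ inside the simplex and shorten the distance. So $a_i=s_i\in K$. By \eqref{eq:proper}, no facet of the simplex meets $K$. The connected set $K$ therefore meets the interior of the simplex and avoids its boundary, so it lies inside the simplex. \qed

\subsection{Proof of Proposition \ref{prop:assembly}}

Set aside $r-1$ covers $C_1,\dots,C_{r-1}$. For each of the other $tr+1$ blocks, mark a point of $K$ in its hull. Identify $K$ with an interval of the real line, and number these blocks $B_0,\dots,B_{tr}$ so that their marked points satisfy $b_0\le b_1\le\dots\le b_{tr}$. Define
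\[
X_0=\bigcup_{\ell\equiv0 \ (\mathrm{mod}\ r)}B_\ell,
\qquad
X_i=C_i\cup\bigcup_{\ell\equiv i \ (\mathrm{mod}\ r)}B_\ell\quad(1\le i\le r-1),
\]
and add any unused points to $X_0$. Each part contains exactly $t+1$ of the given blocks.

Fix $Y\subseteq X$ with $|Y|\le t$. Call a block \emph{damaged} if it meets $Y$. At most $t$ blocks are damaged.

Define an interval $J_i\subseteq K$ for each part as follows. If $i\ge1$ and $C_i$ is undamaged, let $J_i=K$. Otherwise let $J_i$ be the convex hull of the points $b_\ell$ for which $\ell\equiv i\pmod r$ and $B_\ell$ is undamaged. Every part has an undamaged block, so $J_i$ is nonempty. By construction $J_i\subseteq\conv(X_i\setminus Y)$. Finitely many intervals that meet pairwise have a common point, so it suffices to show that $J_i\cap J_j\neq\emptyset$ for all $i\ne j$.

Suppose instead that $J_i$ lies strictly to the left of $J_j$. Neither interval equals $K$, so each cover $C_h$ with $h\in\{i,j\}\setminus\{0\}$ is damaged.

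List the blocks $B_\ell$ that belong to $X_i$ or $X_j$ in increasing order of $\ell$. The list alternates between the two parts. Call two consecutive entries an \emph{inversion} if the first belongs to $X_j$ and the second to $X_i$. Distinct inversions share no block. Every inversion contains a damaged block, since otherwise some point of $J_j$ would lie weakly to the left of some point of $J_i$. There are two cases.
\begin{enumerate}
\item If $0\notin\{i,j\}$, the list has $2t$ entries and at least $t-1$ inversions. In addition, two covers are damaged.
\item If $0\in\{i,j\}$, the list has $2t+1$ entries and exactly $t$ inversions. In addition, one cover is damaged.
\end{enumerate}
In both cases at least $t+1$ blocks are damaged, a contradiction. \qed

\section{Proof of Theorem \ref{thm:upper}}

Put $k=(t+1)r$, and let $X$ be a configuration of
\[
n=r\big((t+1)d+1\big)-1=kd+(r-1)
\]
points in $\R^d$. Let $S$ be the segment from the origin to the last coordinate vector.

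We first check that some copy of $S$ has $k$ disjoint blocks. For $d=1$, take $k$ singletons and an interval that contains them. For $d\ge2$, project $X$ to $\R^{d-1}$ along $S$. Since $n\ge d(k-1)+1$, Tverberg's theorem gives $k$ disjoint subsets whose projected hulls share a point. Their hulls in $\R^d$ all meet one line parallel to $S$, and hence all meet a long enough segment of that line.

By Proposition \ref{prop:covers}, some copy of $S$ has $k$ disjoint blocks, of which at least $\min\{k,r-1\}=r-1$ are covers. Proposition \ref{prop:assembly} now gives a partition with tolerance $t$. \qed

\section{Proof of Theorem \ref{thm:lower}}

We define the configuration, state three lemmas, and deduce the theorem from them. The lemmas are proved afterwards.

\paragraph{The configuration.}
Put
\[
m=d+1,\qquad q=\lceil 1.08\,r/d\rceil,\qquad \alpha=qd/r .
\]
Then $1.08\le\alpha\le1.08+d/r<2$. For each ordered pair $(i,j)$ of distinct indices in $\{1,\dots,m\}$, create a \emph{class} of $q$ labelled points, each with \emph{head} $i$ and \emph{tail} $j$. Every index is the head of $qd=\alpha r$ points, and there are $n=\alpha rm$ points in all.

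Give each point $p$ an \emph{exponent} $\omega_p\in(1,3/2)$, chosen so that the $n$ exponents are linearly independent over $\mathbb Q$. For $T>1$ and a point $p$ with head $i$ and tail $j$, let
\[
p(T)=e_i+T^{-\omega_p}e_j\in\R^m ,
\]
where $e_1,\dots,e_m$ is the standard basis. Rescale these vectors to have coordinate sum one. They then form a configuration $X_T$ in a $d$-dimensional affine space. Subsets of $X_T$ have intersecting hulls exactly when the cones spanned by the corresponding vectors share a nonzero vector.

Suppose, for a contradiction, that $N(d,1,r)\le n$. There are finitely many partitions of the labels into $r$ parts. So one of them has tolerance one in $X_T$ for an unbounded sequence of values of $T$. We fix this partition for the rest of the proof.

\paragraph{Levels.}
Let $u\in[0,\infty]^m$, and let $p$ have head $i$ and tail $j$. If $u_i$ and $u_j$ are both finite, we say that
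\[
p \text{ \emph{supplies} } i \text{ if } u_j\le u_i+\omega_p,
\qquad
p \text{ \emph{supplies} } j \text{ if } u_j\ge u_i+\omega_p .
\]
If either is infinite, $p$ supplies no index. A point that supplies both its head and its tail is a \emph{tie}. Since every exponent exceeds one,
\begin{equation}\label{eq:lowlevel}
\text{an index $h$ with $u_h<1$ can be supplied only by points with head $h$.}
\end{equation}

\begin{lem}\label{lem:levels}
For every point $y$ there is a vector $u\in[0,\infty]^m$ with the following properties.
\begin{enumerate}
\item For every part $A$ and every index $i$ with $u_i<\infty$, some point of $A\setminus\{y\}$ supplies $i$.
\item There are fewer than $m$ ties.
\item The set $U=\{i: u_i<3/2\}$ satisfies $q(|U|-1)\ge r$.
\end{enumerate}
\end{lem}

\paragraph{Rigid points.}
The following notions depend only on the partition and the exponents.
\begin{itemize}
\item A point is \emph{crowded} if another point of its part has the same head.
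\item A point with head $i$ is \emph{regular} if it is not crowded and no crowded point of its part has tail $i$.
\item A regular point is \emph{rigid} if at least $m$ regular points of its class have smaller exponents.
\end{itemize}
Let $\nu_j$ be the number of points with tail $j$ that are not rigid.

\begin{lem}\label{lem:few}
$\displaystyle\sum_{j=1}^m\nu_j\le 4rm\Big(\alpha+1-\frac2\alpha\Big)+m^3+4m$.
\end{lem}

\begin{lem}\label{lem:many}
For every index $j$, we have $\nu_j\ge(2-\alpha)r$.
\end{lem}

Sum Lemma \ref{lem:many} over $j$, compare with Lemma \ref{lem:few}, and divide by $rm$. This gives
\begin{equation}\label{eq:final}
0\le\varphi(\alpha)+\frac{m^2+4}{r},
\qquad\text{where }\varphi(\alpha)=5\alpha+2-\frac8\alpha .
\end{equation}
Now $\varphi(1.08)=-1/135$, and $\varphi'<12$ on $[1.08,\infty)$. Also $12d+4\le5m^2$ and $r\ge1000m^2$. So the right side of the inequality in \eqref{eq:final} is at most
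\[
-\frac1{135}+\frac{12d+m^2+4}{r}\le-\frac1{135}+\frac{6}{1000}<0 .
\]
This contradiction shows that $N(d,1,r)>n\ge1.08\,(d+1)r$. \qed

\subsection{Proof of Lemma \ref{lem:levels}}

For each $T$ in our sequence, choose a nonzero vector $x(T)$ that lies in the cone spanned by $\{p(T):p\in A\setminus\{y\}\}$ for every part $A$. Its coordinates are nonnegative, and we scale it so that the largest equals one. Along a subsequence, the limits
\[
u_i=\lim_{T\to\infty}\big(-\log_T x_i(T)\big)\in[0,\infty]
\]
all exist, where $-\log_T0=\infty$. Moreover $u_h=0$ for some index $h$.

\medskip\noindent\emph{Part (1).}
Fix a part $A$ and an index $i$ with $u_i<\infty$, so that $x_i(T)>0$ for large $T$. Write
\[
x(T)=\sum_{p\in A\setminus\{y\}}c_p(T)\,p(T),\qquad c_p(T)\ge0 .
\]
Each term is coordinatewise at most $x(T)$. Along a further subsequence, a fixed point $p$ contributes at least $x_i(T)/n$ to coordinate $i$. Then $i$ is the head or the tail of $p$.

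If $p$ has head $i$ and tail $j$, then $x_j(T)\ge T^{-\omega_p}x_i(T)/n$, so $u_j\le u_i+\omega_p$. If $p$ has tail $i$ and head $j$, then $x_j(T)\ge T^{\omega_p}x_i(T)/n$, so $u_i\ge u_j+\omega_p$. In both cases $u_j$ is finite and $p$ supplies $i$.

\medskip\noindent\emph{Part (2).}
View each tie as an edge joining its head to its tail. Along such an edge, $u$ changes by exactly $\omega_p$. A cycle in this multigraph, including one of length two, would give a vanishing sum of distinct exponents with coefficients $\pm1$. This contradicts linear independence. So the ties form a forest on $m$ vertices.

\medskip\noindent\emph{Part (3).}
Take $h$ with $u_h=0$. By part (1) and \eqref{eq:lowlevel}, each of the $r$ parts contains a point with head $h$ that supplies $h$. Its tail lies in $U\setminus\{h\}$. There are exactly $q(|U|-1)$ points with head $h$ and tail in $U\setminus\{h\}$. \qed

\subsection{Proof of Lemma \ref{lem:few}}

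Call a pair $(i,A)$, consisting of an index and a part, \emph{occupied} if $A$ contains a point with head $i$. Let $P$ be the number of occupied pairs. We first bound $P$ from below.

Take any vector $u$ given by Lemma \ref{lem:levels}, and put $H=\{h:u_h<1\}\subseteq U$. If $i\in U$ and $(i,A)$ is not occupied, then $A$ contains a point with tail $i$ that supplies $i$. The head of that point lies in $H$. Different pairs give different points.

For each $h\in H$, Lemma \ref{lem:levels}(1) and \eqref{eq:lowlevel} show that at least $r$ of the $\alpha r$ points with head $h$ supply $h$. Such a point supplies its tail only if it is a tie. So at most $(\alpha-1)r|H|+m$ points with head in $H$ supply their tails. Hence
\[
P\ge r|U|-(\alpha-1)r|H|-m\ge(2-\alpha)\,r|U|-m .
\]
By Lemma \ref{lem:levels}(3), $|U|\ge r/q+1=d/\alpha+1\ge m/\alpha$. Since $\alpha<2$ and $n=\alpha rm$, we obtain
\begin{equation}\label{eq:excess}
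n-P\le rm\Big(\alpha+1-\frac2\alpha\Big)+m .
\end{equation}

An occupied pair with $s\ge2$ points contributes $s\le2(s-1)$ crowded points. So at most $2(n-P)$ points are crowded.

A point that is neither crowded nor regular has as its head the tail of some crowded point in the same part. Each crowded point accounts for at most one such point, since an uncrowded point is the only one in its part with its head. So at most $4(n-P)$ points are not regular.

Finally, there are fewer than $m^2$ classes, and each contains at most $m$ regular points that are not rigid. Thus $\sum_j\nu_j\le4(n-P)+m^3$, and \eqref{eq:excess} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:many}}

We first show that every vector $u$ given by Lemma \ref{lem:levels} has the following property:
\begin{equation}\label{eq:rigid}
\text{if $p$ is rigid with head $i$ and tail $j$, and $u_i<2$, then $u_j<u_i+\omega_p$.}
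\end{equation}
Suppose instead that $u_j\ge u_i+\omega_p$, where $u_j$ may be infinite. Take $m$ regular points in the class of $p$ with smaller exponents. None of them supplies $i$. They are not crowded, so they lie in $m$ different parts, and none of these parts has another point with head $i$.

Let $A$ be one of these parts. By Lemma \ref{lem:levels}(1), some point $p'\in A$ supplies $i$, and $i$ must be its tail. Its head $h$ satisfies $u_h\le u_i-\omega_{p'}<1$. By Lemma \ref{lem:levels}(1) and \eqref{eq:lowlevel}, some point of $A$ with head $h$ supplies $h$. Since $A$ contains a regular point with head $i$, the point $p'$ is not crowded. It is therefore the only point of $A$ with head $h$, so it supplies $h$ and is a tie. The $m$ parts thus give $m$ different ties, contradicting Lemma \ref{lem:levels}(2). This proves \eqref{eq:rigid}.

Now fix an index $j$. If $\nu_j\ge r$, the lemma holds because $\alpha\ge1$. So assume $\nu_j<r$. Let $E$ consist of all points with head $j$ and all non-rigid points with tail $j$. Then $|E|=\alpha r+\nu_j$.

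Fix any point $y$, and take the corresponding vector $u$ from Lemma \ref{lem:levels}. At least $q(|U|-1)\ge r$ points have tail $j$ and head in $U$, so one of them is rigid. By \eqref{eq:rigid},
\[
u_j<\tfrac32+\tfrac32=3 .
\]
Suppose that a point $p$ with head $i$ and tail $j$ supplies $j$. Then $u_i\le u_j-\omega_p<2$, so \eqref{eq:rigid} shows that $p$ is not rigid. Hence every point that supplies $j$ belongs to $E$. By Lemma \ref{lem:levels}(1), every part meets $E\setminus\{y\}$.

This holds for every $y$, and $E$ does not depend on $y$. So every part contains at least two points of $E$, and $\alpha r+\nu_j\ge2r$. \qed

\end{document}
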